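\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{Superstrata over folded hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superstrata are smooth supersymmetric solutions of six-dimensional supergravity which carry a wave. They have been constructed for special waves, on backgrounds with two centres.

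We construct them for every wave, of any amplitude, on every regular multi-centre background, and prove that they have no closed causal curves.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(M^4,h)$ be a hyperk\"ahler manifold, oriented so that its K\"ahler forms are anti-self-dual. Let $Y\to M$ be a circle bundle, with a connection $\alpha=dv+\beta$ whose curvature $B$ is self-dual. We write a dot for $\partial_v$, $D$ for the horizontal derivative, and $\Delta=\dv D$. A \emph{pair} consists of a function $Z$ and a horizontal self-dual 2-form $\Theta$ on $Y$ such that
\begin{equation}\label{e1}
\Delta Z=\Theta\cdot B,\qquad D\Theta=-*D\dot Z .
\end{equation}
Take three pairs $x_1,x_2,x_4$ (the numbering is traditional) and regard them as one pair with values in $\R^{1,2}$, with $\cP=\la Z,Z\ra=Z_1Z_2-Z_4^2$. Suppose that a 1-form $\varpi=\omega-\frac12F\alpha$, with $\omega$ horizontal, satisfies
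\begin{equation}\label{e2}
\begin{split}
(D\omega)^+-\tfrac12FB&=\la Z,\Theta\ra,\\
\dv\dot\omega+\tfrac12\Delta F&=\tfrac12\la\Theta,\Theta\ra+\la\dot Z,\dot Z\ra-\ddot\cP .
\end{split}
\end{equation}
Then, where $\cP>0$, the scalars $Z/\sqrt\cP$ and the fields
\begin{equation}\label{e3}
\begin{split}
g&=-2\cP^{-1/2}\alpha\,(du+\varpi)+\cP^{1/2}h,\\
2G&=\alpha\wedge\Theta-*DZ-d\big(\cP^{-1}Z\,(du+\varpi)\wedge\alpha\big)
\end{split}
\end{equation}
on $\R\times Y$ form a supersymmetric solution of six-dimensional supergravity with two tensor multiplets \cite{GMR,BGSW,GMPR}. (Here $a\wedge*a=|a|^2\mathrm{vol}$. The literature on superstrata uses the opposite sign in odd degree, and exchanges the labels of $\Theta_1$ and $\Theta_2$.)

The solutions which are invariant under a 2-torus and have a Gibbons--Hawking base are the multi-centre geometries \cite{BW}. In general $h$ changes sign across a hypersurface. It is folded in the sense of Hitchin and Biquard \cite{Hit,Biq}, except that no involution exchanges the two sides \cite{NR}. We call such a solution a \emph{background} if it is smooth, has $x_4=0$, is asymptotic to $\R^{1,4}\times S^1$ or to $AdS_3\times S^3$, and has $u$ as a harmonic time function. A \emph{wave} is a smooth decaying pair. Section~\ref{s2} gives the precise definitions. The simplest background, the round supertube, has two centres.

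A \emph{superstratum} is a smooth solution in which $x_4$ is a wave. Such solutions were predicted in \cite{BdBSW} and first constructed in \cite{BGRSW}, as geometries for microstates of the D1-D5-P black hole. The difficulty is that \eqref{e2} has an infinite-dimensional cokernel. A wave creates singularities unless $x_1$ is retuned, an operation known as coiffuring \cite{BRW}. This has been done by explicit computation in two settings:
\begin{itemize}
\item on the round supertube, for single modes \cite{BGM,CRS} and for special superpositions depending on functions of one or two variables \cite{BGRSW,HMWW,MWW}; Heidmann and Warner \cite{HW} analysed the coiffuring of general superpositions, and argued that the general solution depends on two holomorphic functions of three variables;
\item on two-centre backgrounds related to it by spectral flow \cite{BMTW}; the extension to more centres is a stated aim of Tyukov, Walker and Warner \cite{TWW}.
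\end{itemize}
To our knowledge, neither existence nor causality has been proved for the general wave on the round supertube, and no superstratum is known on a background with three or more centres. This article settles both problems.

\begin{theo}\label{t1}
Fix a background. For every wave $w$ there is a unique smooth solution with $x_4=w$ and $\Box_gu=0$, which has the same $h$, $\alpha$, $x_2$, type of asymptotics and limit of $F$ as the background. It has $\cP>0$ everywhere, and $du$ is everywhere timelike.
\end{theo}

The wave need not be small, and it may contain infinitely many modes. The solution is expressed through Green operators, not in closed form. We do not treat deformations of $h$ and $\alpha$.

The next two results supply the waves. The first gives the general superstratum expected in \cite{HW}.

\begin{theo}\label{t2}
Let $G_1,G_2$ be holomorphic functions on the unit ball of $\C^3$, smooth up to the boundary, with $G_1=0$ on the first coordinate axis. They define a wave on the round supertube, hence a smooth, stably causal superstratum, with flat as well as with $AdS_3\times S^3$ asymptotics.
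\end{theo}

On other backgrounds the modes are again as numerous as those of a function of three variables.

\begin{theo}\label{t3}
On a background with $B\not\equiv0$, the waves whose weights under the torus have norm at most $n$ span a space of dimension at least $cn^3$, for some $c>0$ and all large $n$.
\end{theo}

The method comes from \cite{Biq}. Biquard inverts the linearized self-duality equations on a folded manifold in two steps. He reduces them to the scalar Laplacian, which becomes a sum of squares of smooth vector fields once it is multiplied by an equation of the fold. Then he removes the remaining pole by moving the fold. Here every Fourier mode has its own fold, and the reduction to the scalar Laplacian gives estimates which hold for all of them at once. The folds are moved by changing the basis of the torus, which is the spectral flow of \cite{BBW,NW}.

Two further ingredients are needed. The coiffuring equation is governed by a quadratic form, and the time function makes this form positive. (For invariant fluxes, a link between such a positivity and causality was conjectured in \cite{ARR}.) A maximum principle then gives regularity at every amplitude.

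Sections \ref{s1} and \ref{s2} write the equations in a form which is regular at the folds. Section~\ref{s3} inverts \eqref{e2} modulo its cokernel, and section~\ref{s4} removes the obstruction. Section~\ref{s5} completes the proof of Theorem~\ref{t1}. Theorems \ref{t3} and \ref{t2} are proved in sections \ref{s6} and \ref{s7}. The elliptic estimates for a single mode are postponed to section~\ref{s8}.

\section{The geometry at a fold}\label{s1}

Let a 2-torus with Lie algebra $\ft$ act on $Y^5$, with quotient $\R^3$. The action is free on the part $Y^\circ$ lying over the complement of finitely many \emph{centres}; $d_j$ denotes the distance to the $j$th centre. On $Y^\circ$ we are given a connection with curvature $*_3d\partial_0$, where
$$\partial_0=\sum_j\gamma_j/d_j,\qquad\gamma_j\in\ft .$$
We regard $\partial_0$ as a vertical vector field, and assume that it has no zero. The horizontal lifts of the coordinate fields of $\R^3$ are $\nabla=(\partial_1,\partial_2,\partial_3)$.

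Fix an area form on $\ft$. A \emph{frame} is a basis $(T,U)$ of $\ft$ of area one. It has dual connection forms $(\theta,\vartheta)$, and we write
$$\partial_0=VT-KU,\qquad d\theta=*_3dV,\qquad d\vartheta=-*_3dK,\qquad e=V\vartheta+K\theta .$$
The form $e$ does not depend on the frame. On $\{V>0\}$ we are in the situation of the introduction, with
$$h=V^{-1}\theta^2+V|dx|^2,\quad\mathrm{vol}=V\theta\wedge d^3x,\quad\alpha=e/V,\quad\partial_v=U .$$
The fold is $\{V=0\}$; for $V$ linear, $h$ is the Heisenberg model of \cite{Biq}. Since $\partial_0\neq0$, every point of $Y^\circ$ has a frame with $V>0$.

For a 1-form $\nu$ put $\nu_\mu=\nu(\partial_\mu)$, $\vec\nu=(\nu_1,\nu_2,\nu_3)$, and $\nu_A=\nu(A)$ for $A\in\ft$. The operators
$$\cL=\sum_0^3\partial_\mu^2=V\Delta,\qquad\Div\nu=\sum_0^3\partial_\mu\nu_\mu=V\dv\nu$$
are independent of the frame. On quaternion-valued functions define $\sD=\sum\mathbf i_a\partial_a-\partial_0$ and $\sD^*=\sum\mathbf i_a\partial_a+\partial_0$. The relation $[\partial_0,\partial_1]=[\partial_2,\partial_3]=(\partial_1K)U-(\partial_1V)T$ and its cyclic permutations give
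\begin{equation}\label{e4}
\sD\sD^*=-\cL,\qquad\sD^*\sD=-\cL-2(\nabla V\,T-\nabla K\,U).
\end{equation}

We first rewrite \eqref{e1}. Let $W=\kappa T+\ell U$ be a vertical vector field and $b$ an $\R^3$-valued function. The quantities
$$N=K\kappa+V\ell,\qquad\lambda=\kappa\vartheta-\ell\theta,\qquad b_0=T\kappa+U\ell$$
do not depend on the frame. In each frame set
\begin{equation}\label{e5}
f=\kappa/V,\quad Z=N/V,\quad P=b-\nabla f,\quad\Theta=\theta\wedge P+V*_3P .
\end{equation}
Every $(Z,\Theta)$ arises in this way, from a couple $(W,b)$ which is unique up to adding $(c\,\partial_0,\nabla c)$. Equations \eqref{e1} say that $\cG=\alpha\wedge\Theta-*DZ$ is closed. Since $*DZ=\partial_0N\,d^3x-\theta\wedge*_3\nabla Z$, we have
\begin{multline}\label{e6}
\cG+d(f\vartheta\wedge\theta)=\vartheta\wedge\theta\wedge b+\vartheta\wedge*_3(Vb-\nabla\kappa)\\
+\theta\wedge*_3(Kb+\nabla\ell)-\partial_0N\,d^3x .
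\end{multline}
The right side is independent of the frame, and therefore so is \eqref{e1}. Using
\begin{equation}\label{e7}
UN=Vb_0-\partial_0\kappa,\qquad TN=Kb_0+\partial_0\ell,
\end{equation}
and writing $\Div b=\partial_0b_0+\nabla\cdot b$, the closedness of \eqref{e6} reads
\begin{equation}\label{e8}
\begin{gathered}
\nabla b_0+\nabla\times b-\partial_0b=0,\\
\cL\kappa=2\nabla V\cdot b+V\Div b,\qquad\cL\ell=-2\nabla K\cdot b-K\Div b .
\end{gathered}
\end{equation}

We turn to \eqref{e2}. For a 1-form $\nu$ define $\cA\nu=(r,R)$ by
\begin{equation}\label{e9}
\begin{split}
r&=\partial_0\vec\nu-\nabla\nu_0+\nabla\times\vec\nu+2(\nu_T\nabla V-\nu_U\nabla K),\\
R_A&=A\Div\nu-\cL\nu_A\qquad(A\in\ft).
\end{split}
\end{equation}
Thus $r_1=d\nu(\partial_0,\partial_1)+d\nu(\partial_2,\partial_3)$, and cyclically. The commutation relations give
\begin{equation}\label{e10}
VR_T-KR_U=\nabla\cdot r .
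\end{equation}
Call any couple $(r,R)$, with $R$ linear on $\ft$, a \emph{source} if it satisfies \eqref{e10}. In a frame a source is determined by its two \emph{components}: the self-dual form with $P=r/2V$, and the function $R_U/V$. The components of $\cA\varpi$ are the left sides of \eqref{e2}.

\begin{lemm}\label{l1}
There is a source $\cS$, quadratic in the pair and independent of the frame, such that in every frame the 1-form
\begin{equation}\label{e11}
\varpi=\nu+\la f,Z\ra\theta-\tfrac12\la f,f\ra e
\end{equation}
makes the right sides minus the left sides of \eqref{e2} equal to the components of $\cS-\cA\nu$.
\end{lemm}

\begin{proof}
By polarization it suffices to treat one real pair, with $\cP=Z^2$. The form $\varpi'=\varpi-\nu$ has $\vec\varpi'=0$, $\varpi'_0=fN$, $\varpi'_U=-\frac12\kappa f$ and $\varpi'_T=fZ-\frac12Kf^2$. Subtracting $\cA\varpi'$ from the right sides of \eqref{e2} leaves $\cS=(s,S)$, with
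\begin{align*}
s&=2Nb+\kappa\nabla\ell-\ell\nabla\kappa,\\
S_U&=V|P|^2-\tfrac12\cL(\kappa f)-V^{-1}\big(U^2(N^2)-(UN)^2+U\partial_0(\kappa N)\big).
\end{align*}
Visibly $s$ is independent of the frame. Put $y=\partial_0\kappa$. By \eqref{e8},
$$V|P|^2-\tfrac12\cL(\kappa f)=V|b|^2-2b\cdot\nabla\kappa-\kappa\Div b-y^2/V .$$
By \eqref{e7}, $y^2+(U\kappa)\partial_0N=V[\partial_0,W]\kappa$ and $NUy+\kappa\,\partial_0y=VWy$. So the poles cancel, and $S_U$ is the value at $A=U$ of
\begin{multline*}
S_A=e_A(|b|^2-b_0^2)-2b\cdot\nabla\lambda_A-\lambda_A(\Div b+\partial_0b_0)+b_0\,\partial_0\lambda_A\\
-2N\,Ab_0-([\partial_0,W]-W\partial_0)\lambda_A ,
\end{multline*}
which is linear in $A$ and independent of the frame. It remains to check \eqref{e10}. From \eqref{e7},
$$[\partial_0,W]N=b_0\,\partial_0N,\qquad W\partial_0N=N\partial_0b_0+\kappa\,\partial_0^2\ell-\ell\,\partial_0^2\kappa .$$
Hence $VS_T-KS_U$ equals
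$$2b\cdot(K\nabla\kappa+V\nabla\ell)+N(\Div b-2\partial_0b_0)-\kappa\,\partial_0^2\ell+\ell\,\partial_0^2\kappa,$$
and this is $\nabla\cdot s$ by \eqref{e8}.
\end{proof}

To remove the ambiguity in $(W,b)$, fix an invariant vertical field $W_*$ with $N=1$, and take $W=NW_*$. With $H=\la N,N\ra^{1/2}=V\sqrt\cP$, the metric becomes
$$g=H^{-1}\big(-2e\,(du+\nu)+\la\lambda,\lambda\ra\big)+H|dx|^2,$$
and $2G$ is \eqref{e6} minus $d(H^{-2}N(du+\nu)\wedge e)$. These fields are independent of the frame, as are the bilinears of the Killing spinor, namely $\partial_u$ and the products of $\alpha$ with the K\"ahler forms. In particular nothing happens to the solution at a fold.

We also need the quantity
$$\Lambda=\cP F-|\omega|^2=-\sqrt\cP\,|du|_g^2 .$$
The function $V\Lambda=-\sum\nu_\mu^2-2\la N,N\ra\nu(W_*)$ is independent of the frame, and so is the vector field
$$V(\omega^\sharp+\cP\partial_v)=\sum\nu_\mu\partial_\mu+\la N,N\ra W_* .$$
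The equation $\Box_gu=0$ says that this field is divergence-free: $\dv\omega+\dot\cP=0$.

\section{The space of solutions}\label{s2}

We assume that the $4\pi\gamma_j$ and $4\pi\gamma_\infty=4\pi\sum\gamma_j$ are primitive vectors of the lattice of the torus. For each centre, and for infinity, we fix an \emph{adapted} frame with $T=\gamma_j$, respectively $T=\gamma_\infty$. In that frame $h$ and $\alpha$ extend smoothly over the centre, where $Y$ is locally $\R^4\times S^1$. At infinity, with $\varrho=2\sqrt{|x|}$, the metric $h$ is Euclidean up to $O(\varrho^{-2})$, and $\beta=O(\varrho^{-3})$. The symbol $O(\varrho^{-k})$ always includes the same bound for all derivatives by $\varrho D$ and $\partial_v$.

Choose $W_*=U/V$ in the adapted frames near the centres and near infinity. There $f=0$ and $\varpi=\nu$. Pairs and sources are \emph{smooth} on $Y$ if they are smooth on $Y^\circ$ and their components in the adapted frames extend smoothly over the centres.

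\begin{defi}
A \emph{wave} is a smooth pair with $Z=Q\varrho^{-2}+O(\varrho^{-3})$ for a constant $Q$, and $\Theta=O(\varrho^{-3})$.

A \emph{solution} consists of three smooth pairs and a smooth 1-form $\nu$ on $Y$ such that
\begin{equation}\label{e12}
\cA\nu=\cS(x_1,x_2)-\cS(x_4,x_4),\qquad\Div\nu=-W_*\la N,N\ra .
\end{equation}
Here $\cS(x,y)$ is the source of Lemma~\ref{l1} for $\cP=Z_xZ_y$. We require $F=F_\infty+O(\varrho^{-2})$ with $F_\infty>0$, and one of the following:
\begin{itemize}
\item (flat case) $x_1-(1,0)$, $x_2-(1,0)$ and $x_4$ decay like waves, and $\omega=O(\varrho^{-2})$;
\item (AdS case) the three pairs are waves, $\la Q,Q\ra>0$, and $\omega=O(\varrho^{-3})$.
\end{itemize}
The solution is \emph{regular} if $Z_2$, $\cP$ and $\Lambda$ are positive on $Y$, in frames with $V>0$. A \emph{background} is a regular invariant solution with $x_4=0$.
\end{defi}

For the multi-centre solutions of \cite{BW} in their usual gauge, regularity is the usual test for the absence of closed timelike curves. Examples are verified in sections \ref{s6} and \ref{s7}.

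All integrals are taken with respect to $\theta\wedge\vartheta\wedge d^3x$. Our integrations by parts will be done in a frame, with currents which have poles on the fold. They are justified by moving the fold off the real locus.

\begin{lemm}\label{l2}
Let $\varphi$ be a function independent of the frame. Suppose that in every frame it is the divergence of a field $J$, which depends rationally on the frame with only powers of $V$ as denominators. Suppose that the horizontal part of $J$ is $o(d_j^{-2})$ at each centre where $V$ has a pole. Then the integral of $\varphi$ over a large region $|x|\le c$ is the flux through its boundary of the field $J$ of the frame adapted to infinity.
\end{lemm}

\begin{proof}
Let $(T,U)$ be adapted to infinity. By rationality the identity holds in the complex frame $(T,U+i\tau T)$, $\tau>0$. There $V$ is replaced by $V+i\tau K$, which has no zero and has a pole at every centre. Apply Stokes' theorem and let $\tau\to0$.
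\end{proof}

The currents below all satisfy the condition at the centres. Indeed, in a real or complex frame where $V$ has a pole, $f=O(d_j)$ and $r=O(1/d_j)$. Moreover $Z$, $P$, $F$ are bounded, and $\partial_\mu Z$, $\partial_\mu F$, $\varpi_\mu$ are $O(d_j^{-1/2})$. The same holds for their derivatives along the torus.

Pair a source $\rho=(r,R)$ with a pair $z$ by $[\rho,z]=r\cdot b+R(W)$. This is independent of the frame, and by \eqref{e10}
\begin{equation}\label{e13}
[\rho,z]=r\cdot P+R_UZ+\nabla\cdot(fr).
\end{equation}
The first two terms are $V$ times the scalar product of $(\Theta,Z)$ with the components of $\rho$. If $\rho=\cA(\omega-\frac12F\alpha)$, then by \eqref{e1} this scalar product is
\begin{equation}\label{e14}
*D(\omega\wedge\Theta)+\dv\big(Z\dot\omega+\tfrac12ZDF-\tfrac12FDZ\big)-\partial_v(\omega\cdot DZ).
\end{equation}
The same computation shows that \eqref{e1} is the formal adjoint of $\cA$. Let $z$ be a wave, and let $\nu$ have $\omega=O(\varrho^{-2})$ and $F=F(\infty)+O(\varrho^{-1})$. Lemma~\ref{l2} gives, with a constant $c_0>0$,
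\begin{equation}\label{e15}
\int[\cA\nu,z]=c_0\,F(\infty)\,Q(z).
\end{equation}

\section{Construction of an inverse}\label{s3}

\begin{prop}\label{p1}
Let $\rho$ be a smooth source whose components are $O(\varrho^{-3})$, and suppose that $\int[\rho,z]=0$ for every wave $z$. Let $\gamma$ be a function such that $\gamma/V$ is smooth, and is $O(\varrho^{-3})$. Then there is a unique smooth 1-form $\nu$, with $\omega=O(\varrho^{-2})$ and $F=O(\varrho^{-1})$, such that $\cA\nu=\rho$ and $\Div\nu=\gamma$.
\end{prop}

\begin{proof}
Decompose the data according to the weights $m\in\ft^*$ of the torus. Write $\epsilon_m$ for any sequence which decreases faster than all powers of $|m|$. The part of weight $m$ of the data is $O(\epsilon_m)$ in each seminorm. By Lemma~\ref{l5} it has a smooth solution $\nu$, with $\omega=O(\varrho^{-3/2})$ and $F=O(\varrho^{-1/2})$. We have to bound $\nu$ by $\epsilon_m$.

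On weight $m$ we have $\cL=\nabla^2-\Phi^2$, where $\Phi=m(\partial_0)$. This operator degenerates along the fold $\{\Phi=0\}$ in the limit of large $m$, and these folds can pass through every point. But $\cL$ is scalar, so Kato's inequality $\Delta_{\R^3}|\varphi|\ge-|\cL\varphi|$ holds. If $\varphi$ tends to $0$ at infinity and is $o(1/d_j)$ at the centres, it follows that
\begin{equation}\label{e16}
|\varphi|\le\frac1{4\pi|x|}*|\cL\varphi|,
\end{equation}
whatever $m$ is. Put $\hat\nu=-\nu_0+\sum\nu_a\mathbf i_a$. By \eqref{e9} and \eqref{e4}, all the components of $\nu$ satisfy scalar equations:
\begin{equation}\label{e17}
\cL\nu_A=A\gamma-R_A,\qquad\cL\hat\nu=\sD\big(\gamma-r+2\nu_T\nabla V-2\nu_U\nabla K\big).
\end{equation}

In the adapted frames, $r$, $\gamma$ and $R_U$ are bounded by $\epsilon_m/d_j$ near the centres and by $\epsilon_m|x|^{-5/2}$ at infinity. Each $\partial_\mu$ costs a factor $1/d_j$, respectively gains a factor $1/|x|$. By \eqref{e10}, $R_T$ obeys the same bounds. So \eqref{e16} gives $|\nu_A|\le\epsilon_m(1+|x|)^{-1/2}$.

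Near a centre $\Delta\nu_A$ is bounded by $\epsilon_m$, so $\nu_A$ is $O(\epsilon_m)$ in $C^1(Y)$. Moreover $\nu_T$ vanishes over the centre, because $T$ does. Hence $|\cL\hat\nu|\le\epsilon_md_j^{-5/2}$, which is integrable. At infinity, interior estimates give $|\cL\hat\nu|\le\epsilon_m|x|^{-7/2}$. Now \eqref{e16} bounds $\hat\nu$ by $\epsilon_md_j^{-1/2}$ and by $\epsilon_m/|x|$. In other words, $\omega$ and $F$ are bounded by $\epsilon_m$ on compact subsets of $Y$, and by $\epsilon_m/\varrho$ at infinity.

The interior estimates of section~\ref{s8} extend these bounds to all derivatives. The sum over $m$ therefore converges to a smooth solution, and Lemma~\ref{l3} improves the decay of $\omega$. With zero data, \eqref{e16} and \eqref{e17} give uniqueness.
\end{proof}

\section{The obstruction}\label{s4}

Fix a background $(x_1,x_2,\nu)$. Consider the trilinear form
$$C(x,y,z)=\int[\cS(x,y),z],$$
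where $x,z$ are waves and $y$ is a wave or one of $x_1,x_2$. By \eqref{e13}, \eqref{e14} and Lemma~\ref{l1}, its integrand in a frame is
$$\tfrac12V\sum_{\text{cyclic}}Z_x\big(\Theta_y\cdot\Theta_z+2\dot Z_y\dot Z_z\big)$$
plus the divergence of a field which is vertical near infinity in the adapted frame. By Lemma~\ref{l2}, $C$ is symmetric in those arguments which are waves.

For a wave $z$, let $\|z\|$ be the $L^2$ norm of $(1+\varrho)^{-1}(Z,\Theta)$, computed with the Riemannian volume in a fixed finite cover of $Y$ by frames.

\begin{prop}\label{p2}
There is $c>0$ such that $C(z,x_2,z)\ge c\|z\|^2$ for every wave $z$. In the AdS case, we also have $C(z,x_2,z)\ge c_0F_\infty Q(z)^2/Q_1$. The same holds with the indices $1$ and $2$ exchanged.
\end{prop}

\begin{proof}
The function $\sigma=N/N_1$ is smooth on $Y$. In a frame write $z=(\sigma Z_1,\sigma\Theta_1+\hat\Theta)$. Equations \eqref{e1} become
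\begin{equation}\label{e18}
\begin{gathered}
Z_1\Delta\sigma+2DZ_1\cdot D\sigma=\hat\Theta\cdot B,\\
D\hat\Theta=-D\sigma\wedge\Theta_1-*D(\dot\sigma Z_1).
\end{gathered}
\end{equation}
Let $\omega,F,\cP,\Lambda$ refer to the background, so that
$$2(D\omega)^+-FB=Z_1\Theta_2+Z_2\Theta_1,\qquad\Delta F=\Theta_1\cdot\Theta_2 .$$
We test against the source $\rho=\cS(z,x_2)-\cA(\sigma\nu)$. Formula \eqref{e11} associates $\sigma\varpi$ to $\sigma\nu$, so the components of $\rho$ are
\begin{align*}
\rho_1&=\tfrac12Z_2\hat\Theta-a,\qquad\text{where }a=(D\sigma\wedge\omega)^+,\\
\rho_2&=\tfrac12\hat\Theta\cdot\Theta_2-\cP\ddot\sigma-\dv(\dot\sigma\omega)-\tfrac12F\Delta\sigma-DF\cdot D\sigma .
\end{align*}
The background equations and \eqref{e18} give
\begin{multline*}
\rho_1\cdot\Theta_1+Z_1\rho_2=*D(\omega\wedge\hat\Theta)-\dv(FZ_1D\sigma+Z_1\dot\sigma\omega)\\
-\partial_v(Z_1\,\omega\cdot D\sigma+Z_1\cP\dot\sigma).
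\end{multline*}
Multiply by $\sigma$, integrate by parts, and add $\rho_1\cdot\hat\Theta$. Up to a divergence, $V^{-1}[\rho,z]$ is then
$$\cE=(\rho_1-a)\cdot\hat\Theta+FZ_1|D\sigma|^2+2Z_1\dot\sigma\,\omega\cdot D\sigma+Z_1\cP\dot\sigma^2 .$$
Since $\hat\Theta=2(\rho_1+a)/Z_2$ and $2|a|^2+(\omega\cdot D\sigma)^2=|\omega|^2|D\sigma|^2$, this is a sum of squares:
$$Z_2\,\cE=2|\rho_1|^2+(\cP\dot\sigma+\omega\cdot D\sigma)^2+\Lambda|D\sigma|^2 .$$
The function $V\cE$ is independent of the frame, by the end of section~\ref{s1} and because $2V^2|\rho_1|^2=|r|^2$. So Lemma~\ref{l2} applies. The flux at infinity vanishes, since the horizontal part of the current is $O(\varrho^{-4})$. With \eqref{e15} we obtain
\begin{equation}\label{e19}
C(z,x_2,z)=\int V\cE+c_0F_\infty\,\sigma(\infty)\,Q(z).
\end{equation}
Here $\sigma(\infty)$ is $0$ in the flat case and $Q(z)/Q_1$ in the AdS case. This proves the second inequality.

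On compact sets $\cE$ controls $|d\sigma|^2+|\hat\Theta|^2$, and at infinity it controls $Z_1|D\sigma|^2+Z_2|\hat\Theta|^2$. Hence \eqref{e19} is positive for $z\ne0$. This is enough for the invariant waves, which form a finite-dimensional space (Lemma~\ref{l4}). They are orthogonal to the waves for which $\sigma$ has mean zero on the orbits. For the latter, use Poincar\'e's inequality on a compact set. At infinity, use Hardy's inequality to bound $\int\varrho^{-2}\sigma^2$ by $\int|D\sigma|^2$ in the flat case, and $\int\varrho^{-6}\sigma^2$ by $\int\varrho^{-4}|D\sigma|^2$ plus a compact term in the AdS case. Together these give $\|z\|^2\le c^{-1}\int V\cE$.
\end{proof}

We can now solve the coiffuring equation.

\begin{prop}\label{p3}
For every wave $w$ there is a unique wave $z$ such that $C(z,x_2,z')=C(w,w,z')$ for all waves $z'$. In the AdS case, $Q(z)Q_2\ge Q(w)^2$.
\end{prop}

\begin{proof}
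The waves of weight $m$ form a finite-dimensional space, on which $C(\cdot,x_2,\bar\cdot\,)$ is a positive Hermitian form. Distinct weights are orthogonal. So each component $z_m$ is uniquely determined.

The components of $\cS(w,w)$ are $O(\varrho^{-5})$. By Lemma~\ref{l4} and Proposition~\ref{p2},
$$c\|z_m\|^2\le|C(w,w,\bar z_m)|\le\epsilon_m\|z_m\|.$$
By Lemma~\ref{l4} again, $\sum z_m$ converges to a wave.

In the AdS case $x_1$ and $x_2$ are waves, and we may take $z'=x_1$. By symmetry and \eqref{e15}, the left side is $C(x_1,x_2,z)=c_0F_\infty Q(z)$. The right side is $C(w,x_1,w)\ge c_0F_\infty Q(w)^2/Q_2$.
\end{proof}

\section{Regularity and causality}\label{s5}

Let $w$ be a wave, and let $z$ be given by Proposition~\ref{p3}. Proposition~\ref{p1} provides $\nu'$ with
$$\cA\nu'=\cS(z,x_2)-\cS(w,w),\qquad\Div\nu'=-W_*(N_zN_2-N_w^2).$$
Then, for every real $t$,
\begin{equation}\label{e20}
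(x_1+t^2z,\ x_2,\ tw,\ \nu+t^2\nu')
\end{equation}
satisfies \eqref{e12}. In the gauge $\dv\omega=-\dot\cP$, the second equation of \eqref{e2} reads
\begin{equation}\label{e21}
\Delta F=\la\Theta,\Theta\ra+2\la\dot Z,\dot Z\ra=O(\varrho^{-6}).
\end{equation}
So $F=F_\infty+O(\varrho^{-2})$ by Lemma~\ref{l3}. In the AdS case, $(D\omega')^+$ and $\dv\omega'$ are $O(\varrho^{-5})$, so $\omega'=O(\varrho^{-3})$. Also $\la Q,Q\ra\ge Q_1Q_2$ by Proposition~\ref{p3}. Thus \eqref{e20} is a solution.

It is the only one with these data. The difference $z'$ of two choices of $x_1$ is a wave with $C(z',x_2,z')=0$ by \eqref{e15}, so $z'=0$. Proposition~\ref{p1} then shows that the 1-forms agree.

It remains to prove that \eqref{e20} is regular for $t=1$. It is regular for $t=0$. Outside a fixed compact set it is regular for all $t\in[0,1]$, by the asymptotics. Suppose that regularity fails for a first value of $t$. For that value $\cP$, $F$ and $\Lambda$ are nonnegative, and the set $\{\Lambda=0\}$ is compact and not empty. Every point of $Y$ is joined to infinity by a horizontal curve. So the next lemma gives a contradiction, and completes the proof of Theorem~\ref{t1}.

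\begin{lemm}
For a solution with $Z_2>0$ and $\cP,F,\Lambda\ge0$, a horizontal curve which starts in $\{\Lambda=0\}$ stays in that set.
\end{lemm}

\begin{proof}
We use Bony's maximum principle \cite{Bon}, in the form of \cite{BS}: if $q\ge0$ is smooth and $\sum X_i^2q\le c(q+|dq|)$ locally, then the zero set of $q$ is invariant under the flows of the smooth vector fields $X_i$. The statement to be proved is local. We work in a frame near a zero of $\Lambda$, with orthonormal horizontal fields $D_i$, one of which is tangent to the curve.

Suppose first that $\cP>0$ at this point. Put $q=-|du|_g^2$. Since $u$ is harmonic, Bochner's formula gives
$$\cP^{-1/2}\Delta q=\Box_gq=-2|\mathrm{Hess}\,u|^2_g-2\,\mathrm{Ric}(du^\sharp,du^\sharp).$$
The vector $n=du^\sharp+\frac12q\,\partial_u$ is null. Hence $\mathrm{Ric}(n,n)\ge0$, because the matter consists of scalars and 3-forms. Moreover $\mathrm{Hess}\,u(n,\cdot)=O(q+|dq|)$. In a null frame containing $n$, $|\mathrm{Hess}\,u|^2_g$ is a sum of squares plus terms which have a component of $\mathrm{Hess}\,u(n,\cdot)$ as a factor. So Bony's principle applies.

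Suppose now that $\cP=0$ at the point. As in \cite{BS}, we work on the total space of a bundle. For horizontal vectors $\zeta$, let
$$q=\cP+2\omega\cdot\zeta+F|\zeta|^2\ge0 .$$
It vanishes at $\zeta=0$ over our point, and all its zeros lie over $\{\Lambda=0\}$. Lift the $D_i$ by the Levi-Civita connection of $h$.

Regard 2-forms as $4\times4$ matrices. Let $\Pi$ be the orthogonal projection of matrices onto the span of the identity and the self-dual forms. Then $4\Pi(y\otimes\zeta)\zeta=|\zeta|^2y$ for every vector $y$. Put $\Psi=\Theta-\dot Z\,\mathrm{Id}$ and $M_{ij}=D_i\omega_j$. Equations \eqref{e1}, \eqref{e2} and the gauge condition give
$$D_i\Psi_{ij}=0,\qquad4\Pi M=2\la Z,\Psi\ra+FB .$$
Since $h$ is Ricci-flat and $B$ is self-dual, $\Delta\omega_j=4D_i(\Pi M)_{ij}$. Also $\Delta\cP=2\la DZ,DZ\ra+2\la Z,\Theta\ra\cdot B$, and $|\zeta|^2\Delta F=2\la\Psi\zeta,\Psi\zeta\ra$ by \eqref{e21}. With $E=DZ+\Psi\zeta$ we obtain, for parallel $\zeta$,
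\begin{equation}\label{e22}
\Delta q=2\la E,E\ra+2\la Z,\Theta\ra\cdot B+2DF\cdot B\zeta .
\end{equation}
The 1-form $E$ has values in $\R^{1,2}$, with components $E_1,E_2,E_4$. Define
\begin{gather*}
y=E_2/Z_2,\qquad\Gamma=(1-2\Pi)(y\otimes\zeta),\qquad M'=M+DF\otimes\zeta-\tfrac12FB,\\
X_i=D_i+(\Gamma_{ij}-\tfrac12B_{ij})\,\partial/\partial\zeta_j .
\end{gather*}
We compute modulo smooth multiples of $q$ and its first derivatives. The terms of $\sum X_i^2q$ which come from $B$ alone cancel the last two terms of \eqref{e22}. Since $1-2\Pi$ is an orthogonal reflection, what remains is
$$\sum X_i^2q\equiv2\la E,E\ra+4\,y\cdot\big((1-2\Pi)M'\big)\zeta+2F|\zeta|^2|y|^2 .$$
Now $2\big((1-2\Pi)M'\big)\zeta=Dq-2\la Z,E\ra$ and $F|\zeta|^2=\cP-q+\zeta\cdot\partial_\zeta q$. Therefore
$$\sum X_i^2q\equiv2\la E-yZ,E-yZ\ra=-2|E_4-yZ_4|^2\le0,$$
where we used $E_2-yZ_2=0$. Bony's principle applies again.
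\end{proof}

\section{The infinitesimal deformations}\label{s6}

We prove Theorem~\ref{t3} by constructing waves which concentrate on the folds $\{\Phi=0\}$, where $\Phi=m(\partial_0)$. They play the part of the CR holomorphic functions on the fold in \cite{Biq}.

Since $B\not\equiv0$, the ratio $K/V$ is not constant. So there are an open cone of weights and a ball $\Omega\subset\R^3$ on which $|\nabla\Phi|\ge c|m|$, such that $\{\Phi=0\}$ meets the concentric ball of half the radius. Shrinking the cone, we may assume that $|m(\gamma_j)|$ and $|m(\gamma_\infty)|$ are at least $c|m|$. Let $m$ be a large weight in this cone. Let $\mathcal K_m$ be the kernel of $\sD$ on sections of weight $m$, in $L^2(\R^3)$.

\emph{The space $\mathcal K_m$ injects into the waves.} Let $\mathbf b=b_0+\sum b_a\mathbf i_a\in\mathcal K_m$. By \eqref{e4} and Kato's inequality,
$$\Delta_{\R^3}|\mathbf b|\ge(\Phi^2-2|\nabla\Phi|)\,|\mathbf b| .$$
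The coefficient exceeds $111/d_j^2$ near each centre, and $111/|x|^2$ near infinity. Compare $|\mathbf b|$ with the tenth and minus eleventh powers of the distance. This gives $\mathbf b=O(d_j^{10})$ and $\mathbf b=O(|x|^{-11})$.

Solve the scalar equations $\cL\kappa=2\nabla V\cdot b$ and $\cL\ell=-2\nabla K\cdot b$, by exhaustion and \eqref{e16}. The same barriers give the same decay for $\kappa$ and $\ell$. By \eqref{e4}, $\cL(T\kappa+U\ell-b_0)=0$, so $b_0=T\kappa+U\ell$. Then $\sD\mathbf b=0$ gives $\Div b=0$ and \eqref{e8}. The pair \eqref{e5} is bounded near the centres, so its singularities are removable, and it is a wave.

If this wave is zero, then $(W,b)=(c\,\partial_0,\nabla c)$ with $c$ decaying. So $\mathbf b=\sD^*c$ is orthogonal to $\mathcal K_m$, and vanishes.

\emph{The dimension of $\mathcal K_m$ is at least $c|m|$.} For $\varphi$ with compact support away from the centres,
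$$\|\sD^*\varphi\|^2\ge\|\nabla\varphi\|^2\ge c|m|\int_{\Omega'}|\varphi|^2,$$
where $\Omega'$ is a slightly smaller ball. This follows from the commutation relations and Hardy's inequality. Hence a section $\mathbf b$ which is supported in $\Omega'$ and orthogonal to $\mathcal K_m$ satisfies
\begin{equation}\label{e23}
\|\sD\mathbf b\|\ge c|m|^{1/2}\|\mathbf b\| .
\end{equation}
Near a point of the fold, choose Euclidean coordinates with $\Phi=\tau x_3+O(|m||x|^2)$, and a radial gauge. If $\mathbf i_3\mathbf q=-i\mathbf q$, the Gaussian
$$\exp\big(-\tfrac\tau4(x_1^2+x_2^2+2x_3^2)\big)\,\mathbf q$$
is annihilated by the operator $\sD$ of the Heisenberg model $\Phi=\tau x_3$. Cut it off at radius $k|m|^{-1/2}$. The result satisfies $\|\sD\mathbf b\|\le(\delta_k|m|^{1/2}+c_k)\|\mathbf b\|$, where $\delta_k\to0$ as $k\to\infty$.

Fix $k$ large. The fold carries at least $c|m|$ such sections with disjoint supports. Their span violates \eqref{e23} for large $m$, so it projects injectively to $\mathcal K_m$. Summing over the weights in the cone proves Theorem~\ref{t3}. \qed

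\begin{rema}
Here is a background with three centres and flat asymptotics. It belongs to the family of \cite{BW}; we check that it is regular. Put centres at $0$ and $(0,0,\pm1)$, and let $a=1/d_++1/d_-$ and $c=1/d_0$. Take
$$V=a-c,\quad K=\sqrt3\,c,\quad L=1+3c,\quad M=\tfrac32\sqrt3\,(c-1),$$
with the lattice generated by $4\pi T$ and $4\pi\sqrt3\,U$. Set $Z_1=Z_2=F=K^2/V+L$, $\Theta_1=\Theta_2=B$, and
\begin{gather*}
\omega=\big(K^3/V^2+\tfrac32KL/V+M\big)\theta+\hat\omega,\\
\hat\omega=\frac{3\sqrt3\,s^2}{d_0}\Big(\frac1{d_-(d_0+d_-+1)}-\frac1{d_+(d_0+d_++1)}\Big)d\varphi,
\end{gather*}
where $s$ and $\varphi$ are the cylindrical radius and angle. The bubble equations of \cite{BW} reduce to $M=0$ at $(0,0,\pm1)$. They hold, so the solution is smooth at the centres. Also $\dv\omega=0$.

The triangle inequality gives $a(1+c)\ge2c$ and $a|c-1|\le2c$. Hence $N=a(1+3c)-c>0$. Next, $V\Lambda=I-|\hat\omega|^2$, where
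$$I=-c-27c^2+(1+36c+27c^2)a-\tfrac{27}4a^2(c-1)^2 .$$
Using $a^2(c-1)^2\le2ac(c+1)$ and then $a(1+c)\ge2c$, we get $(1+c)I\ge c+17c^2$. So $I\ge9\min(1,c)^2$. On the other hand $s\le d_\pm\min(1,d_0)$ gives $|\hat\omega|^2\le\frac{27}4\min(1,c)^2$. Thus $V\Lambda>0$. Over the centres $\Lambda=|Z_1|^3$, which is $64$ or $125$.
\end{rema}

\section{The round supertube}\label{s7}

We use the description in \cite{BGM,HMWW}, in units where the radius of the supertube is $1$ and $v$ has period $2\pi$. Other values only change constants. In one frame the base is flat $\C^2$, with spheroidal coordinates
$$z_1=\sqrt{r^2+1}\,\sin\tau\,e^{i\varphi_1},\qquad z_2=r\cos\tau\,e^{i\varphi_2},\qquad\Sigma=r^2+\cos^2\tau .$$
The centres are the origin and the circle $\Sigma=0$. The background is
\begin{gather*}
\beta=(\sin^2\tau\,d\varphi_1-\cos^2\tau\,d\varphi_2)/\Sigma,\qquad\omega=2\sin^2\tau\,d\varphi_1/\Sigma,\qquad F=2,\\
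Z_i=\varepsilon+Q_i/\Sigma,\qquad\Theta_i=0,\qquad Q_1Q_2=2,
\end{gather*}
with $\varepsilon=1$ in the flat case and $\varepsilon=0$ in the AdS case. Our $u$ is the $u+v$ of those references. We have $\dv\omega=0$ and $\Lambda\ge4/(\Sigma(r^2+1))$, so the background is regular. The functions
$$\xi=\frac{r\,e^{iv}}{\sqrt{r^2+1}},\qquad\chi=\frac{\sin\tau\,e^{i\varphi_1}}{\sqrt{r^2+1}},\qquad\eta=\frac{\cos\tau\,e^{i(v-\varphi_2)}}{\sqrt{r^2+1}}$$
identify $Y$ with the unit sphere of $\C^3$, minus the circle $\chi=\eta=0$.

Put $\mu=\eta/\xi$ and $\zeta=\mu/\chi$. Then $\bar z_1+\zeta z_2=1/\chi$ and $\zeta z_1-\bar z_2=\mu$. So $\zeta$ is a root of the polynomial
$$p(t)=(\bar z_1+tz_2)(tz_1-\bar z_2)-t,\qquad\text{with }p'(\zeta)=\Sigma .$$
Consequently $\chi$ and $\mu$ are annihilated by $D_{z_2}-\zeta D_{\bar z_1}$ and $D_{z_1}+\zeta D_{\bar z_2}$. So is $\xi$, because $\Sigma\,D\log\xi=-\sin^2\tau\,d\log\chi-\cos^2\tau\,d\log\mu$.

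Taking residues at $t=\zeta$, as in the Penrose transform, shows two things. First, $k(\chi)/\Sigma$ is harmonic for holomorphic $k$. Second, $(\psi_1,\psi_2)=(\chi,\mu)/\Sigma$ solves the Weyl equation
$$D_{z_2}\psi_1=D_{\bar z_1}\psi_2,\qquad D_{z_1}\psi_1=-D_{\bar z_2}\psi_2 .$$
It remains a solution after multiplication by a holomorphic function of $(\xi,\chi,\eta)$.

Identify complex self-dual forms with trace-free $2\times2$ matrices. With a suitable normalization, the second equation of \eqref{e1} says that the columns of the matrix with trace $\dot Z$ and trace-free part $\Theta$ solve the Weyl equation.

Given $G_1$ and $G_2$ as in Theorem~\ref{t2}, radial integration in $(\chi,\eta)$ gives $G_1=\chi G'+\eta G''$, with $G'$ and $G''$ holomorphic and smooth up to the boundary. Then $\dot G_1=\xi\chi a_1+\eta a_2$, where $a_1=i\partial_\xi G'$ and $a_2=i(\xi\partial_\xi G''+\partial_\eta G_1)$. Define $Z=G_1/\Sigma$, and let $\Theta$ be the trace-free part of
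$$\frac1\Sigma\begin{pmatrix}\xi\chi\\ \eta\end{pmatrix}\begin{pmatrix}a_1+\eta G_2&\ a_2-\xi\chi G_2\end{pmatrix}.$$
The second equation of \eqref{e1} holds, and it implies the $v$-derivative of the first. The average of $(Z,\Theta)$ over $v$ is $(G_1(0,\chi,0)/\Sigma,0)$, so the first equation holds too. Monomials $G_1$ and $G_2$ give the modes of \cite{BGM} and \cite{CRS} respectively.

At infinity, $Z=O(\varrho^{-3})$ and $\Theta=O(\varrho^{-3})$. At the origin the pair is bounded. Near the circle $\Sigma=0$, the function $\sigma=Z/Z_1$ is smooth on $Y$, and $\hat\Theta=\Theta=O(\Sigma^{-1/2})$. By \eqref{e5}, passing to the adapted frame changes the vector $P$ of $\hat\Theta$ by a bounded multiple of $\nabla\sigma$. So in that frame $\Theta$ grows at most like the inverse of the distance to the centre in $\R^4$, and so do its $v$-derivatives. Such a singularity is removable for the first order equation in \eqref{e1}.

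The real part of $(Z,\Theta)$ is therefore a wave, and Theorem~\ref{t2} follows from Theorem~\ref{t1}. \qed

\section{Analysis}\label{s8}

On sections of weight $m$, the operator $\partial_v$ is multiplication by $i\,m(U)$. In a frame, the system \eqref{e1} then consists of a Laplace equation for $Z$ and a Dirac equation for $\Psi=\Theta-\dot Z$, on the four-dimensional base. Likewise $(\cA,\Div)$ consists of a Laplace equation for $F$ and a Dirac equation for $\omega$.

Both systems satisfy the usual interior elliptic estimates, with constants polynomial in $|m|$. These estimates hold uniformly on the rescaled dyadic annuli of the end.

\begin{lemm}\label{l3}
On the end, let $\varphi$ be a function and $\psi$ a spinor, both $O(\varrho^{-\delta})$ for some $\delta>0$.
\begin{enumerate}
\item If $\Delta\varphi=O(\varrho^{-6})$, then $\varphi=Q(v)\varrho^{-2}+O(\varrho^{-3})$.
\item If the Dirac operator applied to $\psi$ is $O(\varrho^{-3})$, then $\psi=O(\varrho^{-2})$. If it is $O(\varrho^{-5})$, then $\psi=O(\varrho^{-3})$.
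\end{enumerate}
Each seminorm in a conclusion is bounded by finitely many seminorms in the hypotheses.
\end{lemm}

\begin{proof}
The operators differ from the flat, untwisted ones by terms which gain a factor $\varrho^{-2}$. This includes the terms in $\beta\,\partial_v$, since our symbol $O$ allows all $v$-derivatives. Treat $v$ as a parameter, cut off, and convolve with the fundamental solutions of $\R^4$, which decay like $\varrho^{-2}$ and $\varrho^{-3}$. Finitely many iterations give the result.
\end{proof}

\begin{lemm}\label{l4}
A distributional pair of weight $m$ with $\|z\|<\infty$ is a wave. Each of its seminorms as a wave is bounded by $\|z\|$ times a polynomial in $|m|$. The waves of weight $m$ form a finite-dimensional space.
\end{lemm}

\begin{proof}
By the interior estimates, $z$ is smooth and $O(\varrho^{-1})$. Lemma~\ref{l3} gives $\Psi=O(\varrho^{-3})$. Then $\Delta Z=O(\varrho^{-7})$, so $Z=Q(v)\varrho^{-2}+O(\varrho^{-3})$. Here $Q$ is constant, because $\dot Z=O(\varrho^{-3})$. These bounds show that the unit ball for $\|\cdot\|$ is compact.
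\end{proof}

\begin{lemm}\label{l5}
For data of a single weight $m$, the equations of Proposition~\ref{p1} have a smooth solution with $\omega=O(\varrho^{-3/2})$ and $F=O(\varrho^{-1/2})$.
\end{lemm}

\begin{proof}
Take $\nu$ locally in $H^2$. Take $r$ and $\gamma$ locally in $H^1$ and $R$ locally in $L^2$, using the components in the adapted frames near the centres. By \eqref{e10}, these spaces do not depend on the frame. At infinity use weighted Sobolev spaces, with decay rate $\frac12$ for $F$, $\frac32$ for $\omega$, and $\frac52$ for $\gamma/V$ and the components of the source.

The rates $\frac12$ and $\frac32$ lie in the ranges $(0,2)$ and $(0,3)$, in which the Laplace and Dirac operators of $\R^4$ are invertible \cite{LM}. The term $\dv\dot\omega=\dot\gamma/V$ is part of the data, and the remaining terms decay faster. With the interior estimates, this bounds $\nu$ by $(\cA\nu,\Div\nu)$ up to a compact term. So $(\cA,\Div)$ has closed range.

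Consider a continuous functional which annihilates the range. In each frame it is given by distributions $(\Theta,Z,\varphi)$ of weight $-m$, paired with the two components of the source and with $\gamma/V$. Testing on exact forms, which $\cA$ annihilates, gives $\Delta\varphi=0$. Since $\varphi$ decays, it vanishes by \eqref{e16}.

Then $(Z,\Theta)$ solves the adjoint equations \eqref{e1}, so it is smooth. By \eqref{e13}, its expressions in different frames define one pair $z$, and the functional is $\int[\cdot,z]$. The dual weight condition gives $\|z\|<\infty$, so $z$ is a wave by Lemma~\ref{l4}. The data are thus annihilated by every such functional, and lie in the range. The interior estimates give smoothness and the pointwise decay.
\end{proof}

\end{document}
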